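\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[left=3cm,right=3cm,top=3cm,bottom=3cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dvg}{div}
\DeclareMathOperator{\tr}{tr}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title[LDP and dissipation for stochastic transport]{Large Deviations in $C_tL^p_x$ and the probability of anomalous dissipation for the stochastic transport equation with $BV$ drift}
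\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the transport equation perturbed by a Kraichnan noise of intensity $\eps$ and regularity $\alpha\in(0,1)$, in any dimension $d\geq2$, for drifts in $L^1_tBV_x+L^1_tW^{1,q}_x$ with bounded divergence. We prove that solutions have strongly continuous trajectories in $L^p_x$, $1\leq p<\infty$. As $\eps\downarrow0$ they converge to the renormalized solution and satisfy a uniform Large Deviations Principle in $C_tL^p_x$. For divergence-free drifts, the probability of dissipating a given fraction of the energy is bounded above and below by quantities of the form $\exp(-c\,\eps^{-2}\log^2\eps)$. These results extend those of Crippa, Luongo and Pappalettera, answer their question on strong continuity, and determine the speed in their question on the dissipation.
\end{abstract}

\maketitle

\section{Introduction}
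The subject of this paper is the transport equation
\begin{equation}\label{eq:TE}
\partial_t\rho+b\cdot\nabla\rho=0,\qquad \rho|_{t=0}=\rho_0\in L^p_x,
\end{equation}
on $[0,T]\times\R^d$, $d\geq 2$, and the way it is recovered as $\eps\downarrow0$ from the stochastic equation
\begin{equation}\label{eq:STE}
d\rho^\eps+b\cdot\nabla\rho^\eps\,dt+\eps\circ dW\cdot\nabla\rho^\eps=0,\qquad \rho^\eps|_{t=0}=\rho_0 .
\end{equation}
If $b$ has Sobolev or $BV$ regularity and bounded divergence, then \eqref{eq:TE} has exactly one renormalized solution \cite{DL89,Amb04}. Unbounded weak solutions, in contrast, need not be unique \cite{MS18,BCK24}.

Crippa, Luongo and Pappalettera \cite{CLP25} showed that a Kraichnan noise $W$ of regularity $\alpha$ selects the renormalized solution, and that a Large Deviations Principle (LDP) holds. Their hypotheses are
\begin{equation}\label{eq:CLP}
\alpha<\tfrac12,\qquad b\in L^\infty_tW^{1,q}_x\ \text{ with }\ \tfrac{d}{2(1-\alpha)}<q\leq2,\qquad \dvg b\in L^1_tL^\infty_x\cap L^\infty_tH^\vartheta_x\ \text{ with }\ \vartheta>0,
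\end{equation}
which force $d\leq3$. Their results hold in a weak topology and, if $\dvg b=0$, in the non-separable space $L^\infty_t(L^2_x\cap L^p_x)$, $1<p<\infty$. They leave two questions open. The first is whether the trajectories of $\rho^\eps$ are strongly continuous. The second is whether the dissipated energy, whose rate function at speed $\eps^2$ is trivial, has non-trivial large deviations at another speed \cite[Remark 4.3]{CLP25}.

We answer the first question affirmatively and find the only possible speed in the second. Throughout the paper, \eqref{eq:CLP} is replaced by
\begin{equation}\label{eq:H}\tag{H}
\alpha\in(0,1),\qquad b=b^1+b^2\in L^1_tBV_x+L^1_tW^{1,q}_x\ \text{ with }\ 1\leq q<\infty,\qquad \dvg b\in L^1_tL^\infty_x .
\end{equation}

The noise is that of \cite{Kra68,CLP25}. Its spatial covariance is
\[
Q(z)=Z_Q\int_{\R^d}P_\xi\,\frac{\cos(z\cdot\xi)}{(1+|\xi|^2)^{d/2+\alpha}}\,d\xi,\qquad P_\xi:=I_d-\frac{\xi\otimes\xi}{|\xi|^2},\qquad Q(0)=2I_d .
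\]
The Cameron--Martin space $\cH$ consists of the divergence-free fields in $H^{d/2+\alpha}_x$, with a constant multiple of the Sobolev norm. We fix an orthonormal basis $\{\sigma_k\}$ of $\cH$, so that $\sum_k\sigma_k(x)\otimes\sigma_k(y)=Q(x-y)$. Then $W=\sum_k\sigma_kW^k$ for independent Brownian motions $W^k$, and $\{\mathcal F_t\}$ denotes their augmented filtration.

Write $\|f\|_*:=\max\{\|f\|_{L^1_x},\|f\|_{L^\infty_x}\}$. A \emph{bounded solution} of \eqref{eq:STE} is an adapted process $\rho$ with weakly continuous paths in $L^2_x$, such that $\sup_t\|\rho_t\|_*$ is bounded by a deterministic constant and, for each $\varphi\in C^\infty_c(\R^d)$, almost surely for all $t$,
\begin{equation}\label{eq:weak}
\langle\rho_t,\varphi\rangle=\langle\rho_0,\varphi\rangle+\int_0^t\langle\rho_s,\dvg(b_s\varphi)+\eps^2\Delta\varphi\rangle\,ds+\eps\sum_k\int_0^t\langle\rho_s,\sigma_k\cdot\nabla\varphi\rangle\,dW^k_s .
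\end{equation}
Set $\lambda_t:=\|\dvg b_t\|_{L^\infty_x}$ and $\Lambda_t:=\int_0^t\lambda_s\,ds$, and introduce the non-negative quadratic form
\[
\cN_t(\rho):=e^{-\Lambda_t}\|\rho_t\|^2_{L^2_x}+\int_0^te^{-\Lambda_s}\int_{\R^d}(\lambda_s-\dvg b_s)\,\rho_s^2\,dx\,ds .
\]
The following preliminary statement is proved in Appendix \ref{app}.

\begin{prop}\label{prop:wp}
Assume \eqref{eq:H} and let $\eps\in(0,1)$. For every $\rho_0\in L^1_x\cap L^\infty_x$, equation \eqref{eq:STE} has a unique bounded solution $\rho=\rho^{\eps,\rho_0}$. It depends linearly on $\rho_0$ and is non-negative if $\rho_0$ is. For each $p\in[1,\infty]$, almost surely for all $t\in[0,T]$,
\begin{equation}\label{eq:apriori}
\|\rho_t\|_{L^p_x}\leq e^{\Lambda_T}\|\rho_0\|_{L^p_x},\qquad \cN_t(\rho)\leq\|\rho_0\|^2_{L^2_x}.
\end{equation}
\end{prop}

By \eqref{eq:apriori}, the map $\rho_0\mapsto\rho^{\eps,\rho_0}$ has a unique continuous extension to $L^p_x$, $p<\infty$. This is what we mean by the solution with datum in $L^p_x$. It satisfies \eqref{eq:weak} whenever $b\in L^1_tL^{p'}_{\rm loc}$. In particular, under \eqref{eq:CLP} and for $\rho_0\in L^2_x\cap L^p_x$, it is the solution considered in \cite{CLP25}, by the uniqueness part of \cite[Proposition 1.1]{CLP25}. Remark \ref{rmk:uniq} gives a larger range in which it is the only adapted weak solution.

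\subsection{Main results}
From now on $p\in[1,\infty)$ is fixed, and $E$ stands for either $L^p_x$ or $L^2_x\cap L^p_x$. For $g\in L^2_t\cH$, let $\rho^{\rho_0,g}\in C_tE$ be the renormalized solution of \eqref{eq:TE} with drift $b+g$. Our first theorem gives selection in the strong topology for compressible drifts too.

\begin{thm}\label{thm:conv}
Assume \eqref{eq:H}. If $\rho_0^\eps\to\rho_0$ in $E$, then $\EE\sup_{t\leq T}\|\rho^{\eps,\rho^\eps_0}_t-\rho^{\rho_0,0}_t\|_E\to0$ as $\eps\downarrow0$.
\end{thm}

The proof uses no Sobolev regularity of $\rho^\eps$. Its main point is that $\cN_t$ is a non-negative quadratic form and that renormalized solutions attain equality in the second bound of \eqref{eq:apriori}.

\begin{thm}\label{thm:cont}
Assume \eqref{eq:H}. For every $\eps\in(0,1)$ and $\rho_0\in E$, almost every trajectory of $\rho^{\eps,\rho_0}$ belongs to $C_tE$.
\end{thm}

The rough noise dissipates energy \cite{LR02,DGP25}, so one has to exclude that a positive amount is lost in a single instant. We test $\rho_s\otimes\rho_s$ against Richardson's pair dispersion profile, run backwards so that it becomes a Dirac mass at time $t$. This cancels the singular part of the It\^o correction. What remains is an exact formula for $\|\rho_t\|^2_{L^2_x}$ in which every term is continuous in $t$, see \eqref{eq:energy}.

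Thus the solutions live in the Polish space $C_tE$. On this space we define
\[
I_{\rho_0}(f):=\inf\Big\{\tfrac12\|g\|^2_{L^2_t\cH}\,:\,g\in L^2_t\cH,\ f=\rho^{\rho_0,g}\Big\}.
\]

\begin{thm}\label{thm:LDP}
Assume \eqref{eq:H} and let $\mathcal K\subset E$ be compact. Then $\bigcup_{\rho_0\in\mathcal K}\{I_{\rho_0}\leq M\}$ is compact in $C_tE$ for every $M<\infty$, and for every bounded continuous $F:C_tE\to\R$
\[
\lim_{\eps\downarrow0}\,\sup_{\rho_0\in\mathcal K}\Big|\eps^2\log\EE\exp\big(-\eps^{-2}F(\rho^{\eps,\rho_0})\big)+\inf_{f\in C_tE}\{F(f)+I_{\rho_0}(f)\}\Big|=0 .
\]
Consequently $\{\rho^{\eps,\rho_0}\}$ satisfies the LDP on $C_tE$, uniformly on compacts, with speed $\eps^2$ and rate function $I_{\rho_0}$.
\end{thm}

For $E=L^2_x\cap L^p_x$, the distance of $C_tE$ is the strong distance of \cite{CLP25}. Hence Theorems \ref{thm:conv} and \ref{thm:LDP} contain \cite[Theorems 1.2, 1.4 and 1.7]{CLP25}.

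The last result concerns the dissipated energy
\[
D^\eps:=\|\rho_0\|^2_{L^2_x}-\|\rho^{\eps,\rho_0}_T\|^2_{L^2_x}
\]
when $\dvg b=0$. In the setting of \cite{CLP25}, the energy balance proved there and Theorem \ref{thm:cont} show that $D^\eps$ is the total mass of the dissipation measure, and that this measure charges no time slice. By \cite[Corollary 1.6]{CLP25}, $\eps^2\log\PP(D^\eps\geq\delta)\to-\infty$. We find the exact order.

\begin{thm}\label{thm:diss}
Assume \eqref{eq:H} and $\dvg b=0$. Let $\rho_0\in L^2_x$ and $0<\delta<\|\rho_0\|_{L^2_x}^2$. There are constants $0<c\leq C<\infty$, independent of $\eps$, such that for all sufficiently small $\eps$
\[
\exp\Big(-C\,\frac{\log^2\eps}{\eps^2}\Big)\leq\PP(D^\eps\geq\delta)\leq\exp\Big(-c\,\frac{\log^2\eps}{\eps^2}\Big).
\]
\end{thm}

Up to bounded factors, $\eps^2/\log^2\eps$ is therefore the only speed at which these probabilities have a positive and finite rate. We do not prove that $\eps^2\log^{-2}\eps\,\log\PP(D^\eps\geq\delta)$ converges, so the identification of a rate function remains open.

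The speed has a simple explanation. In times of order one, the noise only dissipates structures smaller than $\eps^{1/(1-\alpha)}$. A control $g$ creates small scales at most exponentially fast, so it needs a norm of order $|\log\eps|$ to reach that scale. The probabilistic cost of such a control is $\eps^{-2}\log^2\eps$. The work lies in making this rigorous for an arbitrary $BV$ drift and an arbitrary datum.

\subsection{Bibliographic discussion}
The closest work is \cite{CLP25}, from which we take the problem, the rate function, and the idea of obtaining strong convergence from the energy. Selection by vanishing diffusivity is treated in \cite{BCC22}, and large deviations for SDEs with Sobolev coefficients in \cite{Zha13}. For drifts that are only H\"older continuous, selection by additive noise can fail \cite{GGS26}. Dissipation and regularization by Kraichnan noise are studied in \cite{LR02,GGM24,DGP25}, and for active scalars in \cite{GLP26,LT26}. These works give, among other things, weak continuity of trajectories, properties of the mean energy, and pathwise monotonicity of the energy. We know of no earlier version of Theorems \ref{thm:cont} and \ref{thm:diss}, even for $b=0$.

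Several tools are borrowed. Uniqueness by reduction to a parabolic equation goes back to \cite{LR02,Mau11,FNO18}. Theorem \ref{thm:LDP} rests on \cite{BDM08}, whose hypotheses we verify in the manner of \cite{MSZ21}. The profile in Section \ref{sec:cont} is classical \cite{Ric26,BGK98}, and the two-point equation it solves is also central in \cite{DGP25}.

Exponential limits on mixing by Sobolev fields, and the resulting logarithmic dissipation times, are known from \cite{CDL08,Leg18,Sei23}. Our upper bound uses kernels averaged over many scales, as in \cite{BJ18}, together with Alberti's anisotropic mollifiers (see \cite{AC14}). The latter were used for quantitative $BV$ mixing estimates in \cite{HS25}. Our lower bound uses random shears in the spirit of \cite{Pie94,BCG23}, a Lyapunov function for the two-point motion as in \cite{BBP21}, and a pointwise bound on difference quotients of the type used in \cite{CJ18}.

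\section{Convergence to the Renormalized Solution}\label{sec:conv}
We write $B_R$ for the ball of radius $R$ centered at the origin, $\delta_zf:=f(\cdot+z)-f$, and
\[
m(t):=1+\|b^1_t\|_{BV_x}+\|b^2_t\|_{W^{1,q}_x}+\lambda_t,\qquad m\in L^1(0,T).
\]
Since $\|\cdot\|_*$ dominates every $L^p_x$ norm,
\begin{equation}\label{eq:b}
\int|b_t|\,|f|\,dx\leq m(t)\|f\|_*,\qquad\int|\delta_zb_t|\,|f|\,dx\leq m(t)\,|z|\,\|f\|_* .
\end{equation}
Quadratic variations are estimated with the following two facts, where $h\in\cH$ and $\Xi$ is a bounded linear functional on $\cH$:
\begin{equation}\label{eq:CM}
\|h\|_{L^\infty_x}+\|h\|_{H^{1+\alpha}_x}\leq C\|h\|_\cH,\qquad\sum_k\Xi(\sigma_k)^2=\sup_{\|h\|_\cH\leq1}\Xi(h)^2 .
\end{equation}

We use the DiPerna--Lions--Ambrosio theory \cite{DL89,Amb04,AC14} in the following form. Let $g\in L^2_t\cH$ and $\rho_0\in L^1_x\cap L^\infty_x$. Then \eqref{eq:TE} with drift $b+g$ has a unique bounded weak solution $\rho^{\rho_0,g}$. It is renormalized and belongs to $C_tL^p_x$ for all $p<\infty$. In particular it is non-negative if $\rho_0$ is, obeys the first bound in \eqref{eq:apriori}, and satisfies $\frac{d}{dt}\|\rho_t\|_{L^2_x}^2=\int\dvg b_t\,\rho_t^2\,dx$. The last identity can be rewritten as
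\begin{equation}\label{eq:equality}
\cN_t(\rho^{\rho_0,g})=\|\rho_0\|^2_{L^2_x}\qquad\text{for all }t\in[0,T].
\end{equation}
For $\rho_0\in E$, the renormalized solution is obtained by continuous extension.

Let $S^N:=\{g:\|g\|^2_{L^2_t\cH}\leq N\}$, which is a compact metric space in the weak topology. Let $\mathcal P^N$ be the set of predictable processes with paths in $S^N$. The solution $\rho^{\eps,\rho_0}$ is a measurable, non-anticipating function of the noise. For $g\in\mathcal P^N$ we call $\rho^{\eps,\rho_0,g}$ the same function evaluated at $W+\eps^{-1}\int_0^\cdot g_s\,ds$. By Girsanov's theorem, this shifted noise has the law of $W$ under a measure equivalent to $\PP$. Hence $\rho^{\eps,\rho_0,g}$ is well defined and inherits linearity, positivity and \eqref{eq:apriori}. For $\rho_0\in L^1_x\cap L^\infty_x$ it satisfies \eqref{eq:weak} with $b+g$ in place of $b$.

\begin{prop}\label{prop:stab}
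Let $N<\infty$.
\begin{enumerate}
\item The map $(\rho_0,g)\mapsto\rho^{\rho_0,g}$ is continuous from $E\times S^N$ to $C_tE$.
\item If $\eps_n\downarrow0$, $\rho^n_0\to\rho_0$ in $E$ and $g^n\in\mathcal P^N$, then $\EE\sup_t\|\rho_t^{\eps_n,\rho^n_0,g^n}-\rho_t^{\rho_0,g^n}\|_E\to0$.
\end{enumerate}
\end{prop}

Theorem \ref{thm:conv} is part (2) with $g^n=0$. The proposition follows from two lemmas.

\subsection{Mass at infinity}
\begin{lem}\label{lem:tail}
Let $\rho_0\in L^1_x\cap L^\infty_x$ and $N<\infty$. There is $C$ such that, for all $\eps\in(0,1)$, $g\in\mathcal P^N$ and $R\geq1$,
\[
\EE\sup_t\|\rho_t^{\eps,\rho_0,g}\|_{L^1(B_{2R}^c)}\leq C\big(\|\rho_0\|_{L^1(B_R^c)}+R^{-1}\big).
\]
The same bound holds for $\rho^{\rho_0,g}$, $g\in S^N$.
\end{lem}
\begin{proof}
By linearity we may assume $\rho_0\geq0$, so that the solution $\rho$ is non-negative. Let $\zeta:\R^d\to[0,1]$ be smooth, equal to $0$ on $B_R$ and to $1$ outside $B_{2R}$, with $|\nabla\zeta|+|\Delta\zeta|\leq C/R$. By dominated convergence $\zeta$ is an admissible test function. Then \eqref{eq:b} and \eqref{eq:CM} give
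\[
\langle\rho_t,\zeta\rangle\leq\langle\rho_0,\zeta\rangle+\int_0^t\lambda_s\langle\rho_s,\zeta\rangle\,ds+\frac CR+\cM_t,
\]
where $\cM$ is a martingale with quadratic variation at most $C/R^2$, and $\cM=0$ for $\rho^{\rho_0,g}$. We conclude by the inequalities of Gronwall and Doob.
\end{proof}

\subsection{From weak to strong convergence}
Fix a countable set $\mathscr D\subset C^\infty_c(\R^d)$ such that every test function is a $C^2$ limit of elements of $\mathscr D$ supported in a common compact set. The next lemma is deterministic.

\begin{lem}\label{lem:det}
Let $\rho_0\in L^1_x\cap L^\infty_x$ and $g^n\to g$ in $S^N$. Let $f^n:[0,T]\to L^2_x$ be weakly continuous, with $\sup_{n,t}\|f^n_t\|_*<\infty$ and $\cN_t(f^n)\leq\|\rho_0\|^2_{L^2_x}$ for all $n$ and $t$. Suppose that
\begin{equation}\label{eq:res}
\sup_t\Big|\langle f^n_t-\rho_0,\varphi\rangle-\int_0^t\langle f^n_s,\dvg((b_s+g^n_s)\varphi)\rangle\,ds\Big|\to0\qquad\text{for all }\varphi\in\mathscr D .
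\end{equation}
Then $\sup_t\|f^n_t-\rho^{\rho_0,g}_t\|_{L^2_x}\to0$.
\end{lem}
\begin{proof}
It suffices to prove the claim along a subsequence of any given subsequence.

\emph{Step 1: Weak convergence.} The time integrals in \eqref{eq:res} are equicontinuous in $t$. By the Arzel\`a--Ascoli theorem and a diagonal argument, there is a weakly continuous $f$, bounded in $\|\cdot\|_*$, such that along a subsequence
\begin{equation}\label{eq:unifweak}
\sup_t\,\sup_{\psi\in\mathcal C}|\langle f^n_t-f_t,\psi\rangle|\to0\qquad\text{for every relatively compact }\mathcal C\subset L^2_x .
\end{equation}
Moreover $f^n_t\to f_t$ weakly-$*$ in $L^\infty_x$ for each $t$. Since $\dvg(b\varphi)\in L^1_{t,x}$, the term containing $b$ in \eqref{eq:res} passes to the limit. By Rellich's theorem, $\{h\cdot\nabla\varphi:\|h\|_\cH\leq1\}$ is relatively compact in $L^2_x$. Therefore $\int_0^t\langle f^n_s-f_s,g^n_s\cdot\nabla\varphi\rangle\,ds\to0$ by \eqref{eq:unifweak}. Finally $\int_0^t\langle f_s,(g^n_s-g_s)\cdot\nabla\varphi\rangle\,ds\to0$ by weak convergence. So $f$ is a bounded weak solution with drift $b+g$, that is, $f=\rho^{\rho_0,g}$.

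\emph{Step 2: Strong convergence.} Let $\cN_t(\cdot,\cdot)$ be the bilinear form of $\cN_t$. By \eqref{eq:equality},
\[
e^{-\Lambda_T}\|f^n_t-f_t\|_{L^2_x}^2\leq\cN_t(f^n-f)=\cN_t(f^n)-\cN_t(f)-2\cN_t(f^n-f,f)\leq-2\cN_t(f^n-f,f).
\]
The right-hand side is at most
\[
2\sup_t|\langle f^n_t-f_t,f_t\rangle|+2\int_0^T|\langle f^n_s-f_s,(\lambda_s-\dvg b_s)f_s\rangle|\,ds .
\]
The first term tends to zero by \eqref{eq:unifweak}, because $f\in C_tL^2_x$ has compact range. The second tends to zero by dominated convergence.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:stab}]
All the solutions involved are $e^{\Lambda_T}$-Lipschitz functions of the datum. So we may assume that the datum is a fixed $\rho_0\in L^1_x\cap L^\infty_x$. By Lemma \ref{lem:tail} and the inequalities
\begin{equation}\label{eq:interp}
\|f\|_{L^1_x}\leq|B_R|^{1/2}\|f\|_{L^2_x}+\|f\|_{L^1(B_R^c)},\qquad\|f\|_{L^p_x}\leq\|f\|_{L^1_x}^{1/p}\|f\|_{L^\infty_x}^{1-1/p},
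\end{equation}
we may also assume $E=L^2_x$. Part (1) is then Lemma \ref{lem:det} with $f^n=\rho^{\rho_0,g^n}$.

For part (2), let $f^n=\rho^{\eps_n,\rho_0,g^n}$. By \eqref{eq:weak} and Doob's inequality, the supremum in \eqref{eq:res} has expectation at most $C_\varphi\eps_n$. Passing to a subsequence, we may assume that \eqref{eq:res} holds almost surely. Fix an $\omega$ for which \eqref{eq:res} and the bounds \eqref{eq:apriori} hold. Every subsequence has a further subsequence along which $g^n(\omega)$ converges in $S^N$ to some $g$. Along it, both $f^n(\omega)$ and $\rho^{\rho_0,g^n(\omega)}$ converge to $\rho^{\rho_0,g}$ by Lemma \ref{lem:det}. Hence $\sup_t\|f^n_t-\rho_t^{\rho_0,g^n}\|_{L^2_x}\to0$ almost surely. This supremum is measurable, since by lower semicontinuity it can be taken over rational times. Dominated convergence concludes the proof.
\end{proof}

\section{Continuity of the Trajectories}\label{sec:cont}
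In this section $\eps\in(0,1)$ is fixed and we prove Theorem \ref{thm:cont}.

\subsection{An It\^o formula for quadratic functionals}
Put $A(z):=Q(0)-Q(z)$. For a kernel $K=K(x,z)$ and a vector field $v$ define
\begin{align*}
[f,K]&:=\iint f(x)f(x+z)K(x,z)\,dx\,dz,\\
\cT_vK&:=v(x)\cdot\nabla_xK+\delta_zv(x)\cdot\nabla_zK+\big(\dvg v(x)+\dvg v(x+z)\big)K,\\
\mathcal AK&:=\Delta_xK+A(z):(\nabla^2_z-\nabla_x\nabla_z)K .
\end{align*}

\begin{lem}\label{lem:ito}
Let $\rho$ be a bounded solution and $t\leq T$. Let $K_s(x,z)$ be a finite sum of products $a(s,x)\kappa_s(z)$, with $a\in C^\infty_b([0,t]\times\R^d)$ and $\kappa\in C^1([0,t];W^{2,1}(\R^d))$. Then almost surely
\[
[\rho_t,K_t]=[\rho_0,K_0]+\int_0^t[\rho_s,(\partial_s+\cT_{b_s}+\eps^2\mathcal A)K_s]\,ds+\eps\sum_k\int_0^t[\rho_s,\cT_{\sigma_k}K_s]\,dW^k_s .
\]
\end{lem}
\begin{proof}
Let $F_s(x,y)=\gamma(s)\varphi(x)\psi(y)$, with $\gamma$ smooth and $\varphi,\psi\in C_c^\infty(\R^d)$. By \eqref{eq:weak} and It\^o's product rule, the drift of $\langle\rho_s\otimes\rho_s,F_s\rangle$ is obtained by testing $\rho_s\otimes\rho_s$ against
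\[
\partial_sF+\dvg_x(b(x)F)+\dvg_y(b(y)F)+\eps^2\big(\Delta_x+\Delta_y+Q(x-y):\nabla_x\nabla_y\big)F .
\]
The coefficient of $dW^k$ is obtained by testing against $\eps(\sigma_k(x)\cdot\nabla_x+\sigma_k(y)\cdot\nabla_y)F$. By density the same holds for all smooth compactly supported $F$. In the variables $(x,z)=(x,y-x)$ this is the claimed formula.

For general $K$, replace $a$ by $a(s,x)\chi(x/R)$ with $\chi$ a cutoff, and approximate $\kappa$ in $C^1([0,t];W^{2,1})$ by smooth compactly supported functions. The Lebesgue integrals converge by \eqref{eq:b}, the boundedness of $A$, and dominated convergence. The stochastic integrals converge in $L^2(\Omega)$, because \eqref{eq:CM} gives $\sum_k[f,\cT_{\sigma_k}K]^2\leq C\big[|f|,|\nabla_{x,z}K|\big]^2$.
\end{proof}

\subsection{Richardson's profile}
For kernels depending on $z$ alone we use the norm
\[
\|\kappa\|_\sharp:=\int_{\R^d}\big(|\kappa|+|z|\,|\nabla\kappa|+|z|^2|\nabla^2\kappa|\big)\,dz,
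\]
which is invariant under the dilations $\kappa\mapsto r^{-d}\kappa(\cdot/r)$. The homogeneous part of $A$ is
\[
A_0(z):=Z_Q\int_{\R^d}P_\xi\,\frac{1-\cos(z\cdot\xi)}{|\xi|^{d+2\alpha}}\,d\xi .
\]
Since $0<\alpha<1$, the function $|\xi|^2\big(|\xi|^{-d-2\alpha}-(1+|\xi|^2)^{-d/2-\alpha}\big)$ is integrable. Hence
\begin{equation}\label{eq:A}
|A(z)-A_0(z)|\leq C|z|^2,\qquad\tr A(z)\leq\tr A_0(z)=C|z|^{2\alpha}.
\end{equation}
The matrix field $A_0$ is divergence-free, isotropic and $2\alpha$-homogeneous. In particular it is smooth away from the origin, and $A_0(z)z=c_0|z|^{2\alpha}z$ for some $c_0>0$. Let $\beta:=2-2\alpha\in(0,2)$ and define the probability densities
\[
G_t(z):=c_1t^{-d/\beta}\exp\Big(-\frac{|z|^\beta}{c_0\beta^2t}\Big),\qquad t>0 .
\]

\begin{lem}\label{lem:G}
We have $G\in C^1((0,\infty);W^{2,1}(\R^d))$ and
\[
\partial_tG_t=A_0:\nabla^2G_t,\qquad\|G_t\|_\sharp+t\,\|\partial_tG_t\|_\sharp\leq C,\qquad\widehat{G_t}\geq0 .
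\]
\end{lem}
\begin{proof}
The second derivatives of $G_t$ and $\partial_tG_t$ decay rapidly at infinity. Near the origin they are $O(|z|^{-2\alpha})$, which is integrable because $d\geq2$. The bound follows since $G_t$ and $t\partial_tG_t$ are dilations of fixed functions. Next, $\nabla G_t=-(c_0\beta t)^{-1}|z|^{-2\alpha}z\,G_t$. So for $z\neq0$
\[
A_0:\nabla^2G_t=\dvg(A_0\nabla G_t)=-\frac1{\beta t}\dvg(zG_t)=\partial_tG_t ,
\]
where the last equality expresses self-similarity. Finally, $e^{-|z|^\beta}$ is the characteristic function of a stable law, so its Fourier transform is non-negative.
\end{proof}

\subsection{Proof of Theorem \ref{thm:cont}}
By \eqref{eq:apriori} and density we may assume $\rho_0\in L^1_x\cap L^\infty_x$. By linearity we may assume that $\rho=\rho^{\eps,\rho_0}$ satisfies $\sup_t\|\rho_t\|_*\leq1$. Lemma \ref{lem:tail} and monotonicity in $R$ give
\begin{equation}\label{eq:tight}
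\lim_{R\to\infty}\sup_t\|\rho_t\|_{L^1(B_R^c)}=0\qquad\text{almost surely}.
\end{equation}

\emph{Step 1: A two-parameter identity.} For $u\in[0,T+1]$, let $\kappa^u_s:=G_{\eps^2(u-s)}$ if $s<u$, and $\kappa^u_s:=0$ otherwise. For $t\in[0,T]$ set
\begin{align*}
\cR(t,u)&:=\int_0^t\big[\rho_s,\cT_{b_s}\kappa^u_s+\eps^2(A-A_0):\nabla^2\kappa^u_s\big]\,ds,\\
\cM(t,u)&:=\eps\sum_k\int_0^t[\rho_s,\cT_{\sigma_k}\kappa^u_s]\,dW^k_s .
\end{align*}
If $\|f\|_*\leq1$, then $\|f\,f(\cdot+z)\|_*\leq1$ for all $z$. Also $\|\delta_zh\|_{L^2_x}\leq C|z|\,\|h\|_\cH$ for $h\in\cH$. Thus \eqref{eq:b}, \eqref{eq:CM} and \eqref{eq:A} give, with $C=C(d,\alpha)$,
\begin{equation}\label{eq:sharp}
\big|\big[f,\cT_{b_s}\kappa+\eps^2(A-A_0):\nabla^2\kappa\big]\big|\leq Cm(s)\|\kappa\|_\sharp,\qquad\sum_k[f,\cT_{\sigma_k}\kappa]^2\leq C\|\kappa\|_\sharp^2 .
\end{equation}
So $\cR$ and $\cM$ are well defined on the whole rectangle $[0,T]\times[0,T+1]$. For $s<u$ we have $\partial_s\kappa_s^u=-\eps^2A_0:\nabla^2\kappa^u_s$. Hence Lemma \ref{lem:ito} yields, for each pair $t<u$, almost surely
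\begin{equation}\label{eq:two}
[\rho_t,G_{\eps^2(u-t)}]=[\rho_0,G_{\eps^2u}]+\cR(t,u)+\cM(t,u).
\end{equation}

\emph{Step 2: Continuity across the diagonal.} By Lemma \ref{lem:G}, for $u<u'$ and $s\neq u$,
\[
\|\kappa_s^{u'}-\kappa^u_s\|_\sharp\leq C\min\Big\{1,\frac{u'-u}{|u-s|}\Big\}.
\]
The right-hand side is bounded, and it is at most $C\sqrt{u'-u}$ outside an interval of length $2\sqrt{u'-u}$. Since $m$ is integrable, \eqref{eq:sharp} shows that $\cR$ is continuous on the rectangle. The square of the right-hand side has integral $4C^2(u'-u)$ over $s\in\R$. By \eqref{eq:sharp} and the Burkholder--Davis--Gundy inequality,
\[
\EE|\cM(t,u)-\cM(t',u')|^6\leq C\big(|t-t'|+|u-u'|\big)^3 .
\]
By Kolmogorov's criterion, $\cM$ has a version that is continuous on the rectangle. We use this version.

\emph{Step 3: End of the proof.} For $\kappa\in L^1$, the weak continuity and boundedness of $\rho$ imply that $t\mapsto\kappa*\rho_t$ is continuous in $L^2_{\rm loc}$. Together with \eqref{eq:tight}, this shows that the left-hand side of \eqref{eq:two} is almost surely continuous on $\{t<u\}$. Therefore, outside a single null set, \eqref{eq:two} holds for all $t<u$. Letting $u\downarrow t$ we obtain, almost surely for \emph{every} $t\in[0,T]$,
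\begin{equation}\label{eq:energy}
\|\rho_t\|^2_{L^2_x}=[\rho_0,G_{\eps^2t}]+\cR(t,t)+\cM(t,t),
\end{equation}
where $[\rho_0,G_0]:=\|\rho_0\|^2_{L^2_x}$. The right-hand side is continuous in $t$. A weakly continuous path in $L^2_x$ with continuous norm is strongly continuous. Continuity in $E$ follows from \eqref{eq:tight} and \eqref{eq:interp}.\qed

\medskip
Subtracting \eqref{eq:two} at $(t,u)=(T',T)$ from \eqref{eq:energy} at $t=T$, and taking expectations, gives an estimate that we need later.

\begin{cor}\label{cor:wait}
If $\rho$ is a bounded solution with $\sup_t\|\rho_t\|_*\leq1$, then for $0\leq T'<T$
\[
\EE\|\rho_T\|^2_{L^2_x}\leq\EE[\rho_{T'},G_{\eps^2(T-T')}]+C(d,\alpha)\int_{T'}^Tm(s)\,ds .
\]
\end{cor}

\section{Large Deviations}\label{sec:LDP}
\subsection{The Uniform Laplace Principle in $C_tE$}
\begin{proof}[Proof of Theorem \ref{thm:LDP}]
By Theorem \ref{thm:cont} and separability, $\rho^{\eps,\rho_0}$ is a Borel function of $\{W^k\}\in C_t\R^\N$ with values in $C_tE$. Choose such functions for $\rho_0$ in a countable dense subset of $E$. Outside one null set they are Lipschitz in $\rho_0$, by \eqref{eq:apriori}. They thus extend to a jointly Borel solution map $E\times C_t\R^\N\to C_tE$.

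In this situation, \cite[Theorems 5 and 6]{BDM08} give the compactness of level sets and the uniform Laplace principle, provided that the following conditions hold for every $N<\infty$.
\begin{enumerate}
\item For $\mathcal K\subset E$ compact, the set $\{\rho^{\rho_0,g}:\rho_0\in\mathcal K,\ g\in S^N\}$ is compact.
\item If $\rho_0^\eps\to\rho_0$, and $g^\eps\in\mathcal P^N$ converges in law in $S^N$ to $g$, then $\rho^{\eps,\rho_0^\eps,g^\eps}\to\rho^{\rho_0,g}$ in law.
\item For each $f\in C_tE$, the map $\rho_0\mapsto I_{\rho_0}(f)$ is lower semicontinuous.
\end{enumerate}
The first follows from Proposition \ref{prop:stab}(1). The same statement shows that $\rho^{\rho_0,g^\eps}\to\rho^{\rho_0,g}$ in law, and then Proposition \ref{prop:stab}(2) gives the second. The third holds because $I_{\rho_0}(f)=\infty$ unless $\rho_0=f_0$. Finally, the uniform Laplace principle implies the uniform LDP \cite[Proposition 1.14]{BD19}.
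\end{proof}

\subsection{Proof of Theorem \ref{thm:diss}: Upper bound}
For the rest of the section $\dvg b=0$, $\eps$ is small, and
\[
L:=\log(1/\eps).
\]
If $\tilde D^\eps$ corresponds to another datum $\tilde\rho_0$, then by \eqref{eq:apriori}
\[
|D^\eps-\tilde D^\eps|\leq2\big(\|\rho_0\|_{L^2_x}+\|\tilde\rho_0\|_{L^2_x}\big)\|\rho_0-\tilde\rho_0\|_{L^2_x}.
\]
Changing $\delta$ slightly, we may therefore assume in both bounds that $\rho_0$ is bounded and supported in a ball $B_{R_0}$. By linearity we may also assume $\|\rho_0\|_*\leq1$. Then $\rho=\rho^{\eps,\rho_0}$ satisfies $\|\rho_t\|_*\leq1$.

We shall apply Lemma \ref{lem:ito} with a kernel for which the drift is small and the martingale has quadratic variation $O(\eps^2/L^2)$.

\emph{Step 1: Averages over scales.} For $\eta\in C^\infty_c(\R^d)$ let
\[
\bar\eta(z):=\frac1L\int_\eps^1r^{-d}\eta(z/r)\,\frac{dr}r .
\]
By scaling,
\begin{equation}\label{eq:scal}
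\big\||z|\nabla\bar\eta\big\|_{L^1}\leq\big\||z|\nabla\eta\big\|_{L^1},\qquad\big\||z|^{1+\alpha}\nabla\bar\eta\big\|_{L^1}+\eps^2\|\bar\eta\|_{W^{2,1}}\leq C_\eta/L .
\end{equation}
Let $\|f\|_*\leq1$. If $\int\eta=0$, then $|\hat\eta(\xi)|\leq C_\eta\min\{|\xi|,|\xi|^{-1}\}$, so the Fourier transform of $\bar\eta$ is bounded by $C_\eta/L$. Hence
\begin{equation}\label{eq:meanzero}
\big|[f,F(x)\bar\eta(z)]\big|\leq C_\eta\min\big\{\|F\|_{L^1_x},\,L^{-1}\|F\|_{L^2_x}\big\}\qquad\text{if }\int\eta=0 .
\end{equation}
We claim that for arbitrary $\eta\in C_c^\infty(\R^d)$, $h\in\cH$ and $|a|\leq1$,
\begin{equation}\label{eq:comm}
\big|[f,a(x)\,\delta_zh(x)\cdot\nabla\bar\eta(z)]\big|\leq C_\eta L^{-1}\|h\|_\cH .
\end{equation}
Indeed, $\|\delta_zh-(z\cdot\nabla)h\|_{L^2_x}\leq C|z|^{1+\alpha}\|h\|_\cH$ by Plancherel's theorem and \eqref{eq:CM}. By \eqref{eq:scal} we may thus replace $\delta_zh$ with $(z\cdot\nabla)h$. Since $\dvg h=0$,
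\[
(z\cdot\nabla)h(x)\cdot\nabla\bar\eta(z)=\sum_{i,j}\partial_jh_i(x)\,\overline{\eta_{ij}}(z),\qquad\eta_{ij}:=\partial_i(z_j\eta).
\]
Each $\eta_{ij}$ has mean zero, so \eqref{eq:meanzero} proves \eqref{eq:comm}.

\emph{Step 2: Choice of the kernel.} Fix a smooth probability density $\eta^0$ supported in $B_1$. Choose $R$ such that
\begin{equation}\label{eq:far}
\big\||z|\nabla\eta^0\big\|_{L^1}\int_0^T\big(|Db^1_t|(B_R^c)+\|\nabla b^2_t\|_{L^q(B^c_R)}\big)\,dt\leq\frac\delta8 .
\end{equation}
View the spatial derivative $Db$ as a locally finite measure on $[0,T]\times\R^d$, and write $Db=M|Db|$ with $|M|=1$. Since $\dvg b=0$, we have $\tr M=0$. Put
\[
\mathcal J(M,\eta):=\int_{\R^d}|Mz\cdot\nabla\eta(z)|\,dz .
\]
For a traceless matrix $M$, Alberti's kernel $\eta(z)=\tau^{-1}\int_0^\tau\eta^0(e^{sM}z)\,ds$ is a probability density. It satisfies $Mz\cdot\nabla\eta=\tau^{-1}(\eta^0(e^{\tau M}z)-\eta^0(z))$, so $\mathcal J(M,\eta)\leq2/\tau$. Moreover $\mathcal J$ is continuous in $M$. By compactness, for any $\theta>0$ there are probability densities $\eta^1,\dots,\eta^I\in C^\infty_c(\R^d)$ such that $\min_{i\geq1}\mathcal J(M,\eta^i)\leq\theta$ for all traceless $M$ with $|M|=1$.

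Take $\theta$ with $\theta\,|Db|([0,T]\times B_{R+2})<\delta/8$. Partition $[0,T]\times B_{R+2}$ into Borel sets $O_1,\dots,O_I$ such that $\mathcal J(M,\eta^i)\leq\theta$ on $O_i$. Approximate $(\one_{O_1},\dots,\one_{O_I})$ in $L^1(|Db|)$ by a smooth map with values in the probability simplex. Multiply this map by a cutoff $0\leq\chi\leq1$ in $C_c^\infty(B_{R+2})$ that equals $1$ on $B_{R+1}$. We obtain smooth functions $a_1,\dots,a_I\geq0$ with sum $\chi$ and
\begin{equation}\label{eq:near}
\sum_{i\geq1}\int a_i\,\mathcal J(M,\eta^i)\,d|Db|\leq\frac\delta8 .
\end{equation}
None of these choices depends on $\eps$. With $a_0:=1-\chi$, define
\[
K_t(x,z):=\sum_{i\geq0}a_i(t,x)\,\bar\eta^i(z)=\bar\eta^0(z)+\sum_{i\geq1}a_i(t,x)\,(\bar\eta^i-\bar\eta^0)(z).
\]

\emph{Step 3: The energy balance.} We estimate each term in Lemma \ref{lem:ito}. Below, $o(1)$ denotes deterministic quantities that vanish as $\eps\downarrow0$. We use that $L^{-1}\int_\eps^1\gamma(r)\frac{dr}r\to\gamma(0+)$ for every bounded function $\gamma$ with a limit at $0$.

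By this remark, $[\rho_0,\bar\eta^0]\to\|\rho_0\|_{L^2_x}^2$. Also $[\rho_T,\bar\eta^0]\leq\|\rho_T\|^2_{L^2_x}$. Applying \eqref{eq:meanzero} to $\eta^i-\eta^0$ we find
\[
D^\eps\leq[\rho_0,K_0]-[\rho_T,K_T]+o(1).
\]
By \eqref{eq:scal}, $\eps^2|[\rho_t,\mathcal AK_t]|\leq C/L$. Next,
\[
(\partial_t+b\cdot\nabla_x)K=\sum_{i\geq1}F_i\,(\bar\eta^i-\bar\eta^0),\qquad F_i:=\partial_ta_i+b\cdot\nabla a_i\in L^1_{t,x}.
\]
Each $F_i$ is the sum of a function in $L^1_tL^2_x$ and a function arbitrarily small in $L^1_{t,x}$. By \eqref{eq:meanzero}, these terms contribute $o(1)$.

The remaining part of the drift is $\sum_{i\geq0}\int_0^T[\rho_t,a_i\,\delta_zb_t\cdot\nabla\bar\eta^i]\,dt$. The term $i=0$ has modulus at most $\delta/8$, by \eqref{eq:scal} and \eqref{eq:far}. For $i\geq1$ and $z,w\in\R^d$ we have
\[
\int_0^T\!\!\int a_i\,\Big|\frac{\delta_{rz}b}{r}\cdot w\Big|\,dx\,dt\leq\int_0^1\!\!\int a_i(t,x-srz)\,|M(t,x)z\cdot w|\,d|Db|(t,x)\,ds ,
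\]
as one sees by mollifying $b$. Take $w=\nabla\eta^i(z)$ and integrate in $z$. The right-hand side becomes a bounded function of $r\in(0,1]$ that tends to $\int a_i\mathcal J(M,\eta^i)\,d|Db|$ as $r\downarrow0$. Using $|\rho|\leq1$, averaging in $r$ and recalling \eqref{eq:near}, we see that the terms $i\geq1$ contribute at most $\delta/8+o(1)$.

Altogether $D^\eps\leq\delta/4+o(1)-\cM_T$, where $\cM$ is the martingale in Lemma \ref{lem:ito}. For $h\in\cH$, \eqref{eq:meanzero} and \eqref{eq:comm} give $|[\rho_t,\cT_hK_t]|\leq CL^{-1}\|h\|_\cH$. By \eqref{eq:CM}, $\langle\cM\rangle_T\leq C\eps^2/L^2$. The exponential martingale inequality now yields, for small $\eps$,
\[
\PP(D^\eps\geq\delta)\leq\PP(-\cM_T\geq\delta/2)\leq\exp\Big(-\frac{\delta^2L^2}{8C\eps^2}\Big).
\]
This is the upper bound.\qed

\subsection{Proof of Theorem \ref{thm:diss}: Lower bound}
We keep the assumptions made on $\rho_0$ above. The lower bound reduces to the construction of a control.

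\begin{lem}\label{lem:control}
For every $\delta'>0$ there is $C$ with the following property. For all small $\eps$ there is a deterministic $g\in L^2_t\cH$ with $\|g\|_{L^2_t\cH}\leq CL$ and $\EE\|\rho_T^{\eps,\rho_0,g}\|^2_{L^2_x}\leq\delta'$.
\end{lem}

\begin{proof}[Proof of the lower bound, assuming Lemma \ref{lem:control}]
Take $\delta'=(\|\rho_0\|^2_{L^2_x}-\delta)/2$. By Markov's inequality, $\rho^{\eps,\rho_0,g}$ dissipates at least $\delta$ with probability at least $1/2$. The law of $W+\eps^{-1}\int_0^\cdot g_s\,ds$ has a density with respect to the law of $W$, and the second moment of this density is $\exp(\eps^{-2}\|g\|^2_{L^2_t\cH})$. By the Cauchy--Schwarz inequality, $\frac14\leq\PP(D^\eps\geq\delta)\exp(C^2L^2/\eps^2)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:control}]
We choose $g$ at random, independently of $W$, and select a good realization at the end. Set
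\[
T':=T-\frac1L,\qquad\ell:=\Big(\frac{\eps^2}L\Big)^{1/\beta},\qquad\kappa:=G_{\eps^2/L}.
\]
Then $\|\kappa\|_{L^\infty}=c_1\ell^{-d}$, $\eps^2\ell^{-\beta}=L$ and $0<\log(1/\ell)\leq CL$. The control will vanish after time $T'$, so by Corollary \ref{cor:wait} we need to make $\EE[\rho_{T'},\kappa]$ small. This amounts to separating, backwards in time, pairs of particles that are at distance of order $\ell$ at time $T'$.

\emph{Step 1: The control.} Let $(e,e')$ be a uniformly distributed orthonormal pair in $\R^d$, and let $\vartheta$ be an independent uniform angle. For $\nu>0$ consider the shear $\mathsf Sz:=z+\nu\cos\vartheta\,(e\cdot z)\,e'$. For $|z|=1$, the quantity $\EE\log|\mathsf Sz|$ does not depend on $z$. It tends to infinity with $\nu$ by Fatou's lemma, because $\log|\mathsf Sz|\geq\log|e\cdot z|$ and the latter is integrable. Fix $\nu=\nu(d)$ such that $\EE\log|\mathsf Sz|\geq2$.

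We use parameters $R_1>R_0+1$, $0<\theta\leq\frac12(\nu+2)^{-2}$ and $N\in\N$, to be chosen in this order. Put
\[
r:=2R_1e^{2/\theta}/\theta,\qquad R:=r/\theta .
\]
In the rest of the proof, $C$ may depend on everything except $\eps$, $N$ and the index $n$ introduced in Step 2. Fix a smooth $\chi:\R\to[0,1]$ equal to $1$ on $(-\infty,-1]$ and to $0$ on $[0,\infty)$. Define the random field
\[
u:=e'\,\partial_e\Psi-e\,\partial_{e'}\Psi,\qquad\Psi(x):=-\nu r^2\cos\Big(\frac{e\cdot x}r+\vartheta\Big)\,\chi\Big(\frac{|x|-R}r\Big).
\]
It is smooth, divergence-free and zero outside $B_R$. On $B_{R-r}$ it equals $\nu r\sin(e\cdot x/r+\vartheta)\,e'$. Moreover $\|\nabla u\|_{L^\infty}\leq C_*$, where $C_*$ depends only on $d$.

Fix also $w\in C_c^\infty(B_{R+r})$ with $0\leq w\leq1$ and $w=1$ on $B_R$. For $y\in\R^d$, the field with components $v^y_i:=(d-1)^{-1}\sum_j\partial_j\big(w(x)(y_ix_j-x_iy_j)\big)$ is divergence-free, compactly supported, and equal to $y$ on $B_R$.

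Let $u_0,\dots,u_{N-1}$ be copies of $u$, let $J$ be uniform in $\{0,\dots,N-1\}$, and let $y$ be uniform in $B_{R/4}$. These variables are independent of each other and of $W$. With $\tau:=T'/N$ and $s_j:=j\tau$, we set $g_t:=0$ for $t>T'$, and for $s\in[s_j,s_{j+1})$
\[
g_{T'-s}:=\begin{cases}-u_j/\tau&\text{if }j<J,\\ -v^y/\tau&\text{if }j=J,\\ 0&\text{if }j>J.\end{cases}
\]
Every realization satisfies $\|g\|^2_{L^2_t\cH}\leq CN/\tau\leq CN^2$.

\emph{Step 2: Reduction to the two-point motion.} Let $b^n$ and $\sigma^n_k$ be the regularized coefficients of Appendix \ref{app:ex}. Let $\Phi$ be the stochastic flow with drift $b^n+g$ defined there, and let $\rho^n_t=\rho_0\circ\Phi_t^{-1}$. The flow preserves Lebesgue measure. By Jensen's inequality and \eqref{eq:A}, uniformly in $n$,
\begin{equation}\label{eq:n}
\sum_k|\sigma^n_k|^2\leq2d,\qquad\sum_k|\delta_z\sigma^n_k|^2\leq C|z|^{2\alpha},\qquad\int(|b^n_t|+|\nabla b^n_t|)\,|f|\,dx\leq2m(t)\|f\|_* .
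\end{equation}
Define $X_s:=\Phi_{T'-s}(\Phi^{-1}_{T'}(x))$ and $Y_s:=\Phi_{T'-s}(\Phi^{-1}_{T'}(x+z))$. By \cite[Chapter 4]{Kun90}, both solve
\begin{equation}\label{eq:back}
dX_s=-(b^n+g)_{T'-s}(X_s)\,ds+\eps\sum_k\sigma^n_k(X_s)\,d\tilde W^k_s,\qquad\tilde W^k_s:=W^k_{T'-s}-W^k_{T'} .
\end{equation}
Until Step 5, $\PP$ and $\EE$ include the randomness of $g$. Let $\mu:=dx\otimes\kappa(z)dz\otimes\PP$. Since $|\rho_0|\leq\one_{B_{R_0}}$,
\[
\EE[\rho^n_{T'},\kappa]\leq\mu(X_{T'}\in B_{R_0},\ Y_{T'}\in B_{R_0}).
\]

Write $\Phi_t(x)=x+\int_0^tg_s(\Phi_s(x))\,ds+\xi_t(x)$, where $\xi$ collects the contributions of $b^n$ and of the noise. By measure preservation, \eqref{eq:n} and Doob's inequality,
\[
\int_{B_{R_0}}\EE\sup_t|\xi_t(x)|\,dx\leq C_1,
\]
where $C_1$ depends only on $d$, $T$, $b$ and $R_0$. Suppose $x\in B_{R_0}$ and $\sup_t|\xi_t(x)|<R_1-R_0$. Up to time $T'-s_J$ only the translation field acts. As $R_1+|y|<R$, the trajectory stays in $B_R$ until that time, and so $\Phi_{T'-s_J}(x)+y\in B_{R_1}$. Markov's inequality and a change of variables give
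\[
\mu\big(X_{T'}\in B_{R_0},\ X_{s_J}+y\notin B_{R_1}\big)\leq\frac{C_1}{R_1-R_0},
\]
and the same holds for $Y$.

Let $\bar X,\bar Y$ solve \eqref{eq:back} from $x$ and $x+z$, but with $g_{T'-s}=-u_j/\tau$ on $[s_j,s_{j+1})$ for \emph{all} $j$. Put $\bar Z:=\bar Y-\bar X$. These processes do not depend on $(J,y)$, and they agree with $X,Y$ up to time $s_J$. If $\bar X_{s_j}+y$ and $\bar Y_{s_j}+y$ both lie in $B_{R_1}$, then $\bar X_{s_j}\in B_{R/2}$ and $|\bar Z_{s_j}|\leq2R_1$. Averaging over $y$ and $J$ we obtain
\begin{equation}\label{eq:reduce}
\EE[\rho^n_{T'},\kappa]\leq\frac{2C_1}{R_1-R_0}+\Big(\frac{4R_1}R\Big)^d\,\frac1N\sum_{j<N}p_j,\qquad p_j:=\mu\big(\bar X_{s_j}\in B_{R/2},\ |\bar Z_{s_j}|\leq2R_1\big).
\end{equation}
Measure preservation has two further consequences, valid for every $s$.
\begin{itemize}
\item[(a)] The image of $\mu$ under $\bar X_s$, and under $\bar Y_s$, is Lebesgue measure.
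\item[(b)] The image of $\mu$ under $(\bar X_s,\bar Z_s)$ has density at most $c_1\ell^{-d}$.
\end{itemize}

\emph{Step 3: Gain from one shear.} Let $\psi:\R\to[0,1]$ be smooth, with $|\psi'|\leq\theta$, equal to $1$ on $[\log(\theta\ell),\log(2R_1)]$, and zero at distance larger than $2/\theta$ from this interval. Define the truncated logarithm
\[
V(z):=\int_{-\infty}^{\log|z|}\psi(s)\,ds,\qquad0\leq V\leq CL .
\]
Let $\phi_t$, $t\in[0,1]$, be the flow of $u_j$, and set
\[
U^j_t(x,z):=w(x)\,V\big(\phi_t(x+z)-\phi_t(x)\big),\qquad U(x,z):=U^j_0(x,z)=w(x)V(z).
\]
The stretching $\gamma:=\log\big(|\phi_1(x+z)-\phi_1(x)|/|z|\big)$ satisfies $|\gamma|\leq C_*$. By Taylor's formula,
\[
U^j_1-U\geq w(x)\big(\psi(\log|z|)\,\gamma-\theta C_*^2\big).
\]
Suppose that $\psi(\log|z|)\neq0$, so that $|z|\leq\theta r$, and that $x\in B':=B_{R-(\nu+2)r}$. Then $x$ and $x+z$ are moved by the exact sinusoidal shear. Hence $\phi_1(x+z)-\phi_1(x)$ differs by at most $\nu\theta|z|$ from $\mathsf S'z$. Here $\mathsf S'$ is the shear with angle $\vartheta+e\cdot x/r$, which has the same law as $\mathsf S$. Since $|\mathsf S'z|\geq|z|/(1+\nu)$ and $\nu(1+\nu)\theta\leq\frac12$, we get $\EE\gamma\geq2-\log2\geq1$. As $B_{R/2}\subset B'$, it follows that for all $(x,z)$
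\[
\EE(U^j_1-U)(x,z)\geq\one_{B_{R/2}}(x)\one_{\{\theta\ell\leq|z|\leq2R_1\}}-C_*\one_{B_{R+r}\setminus B'}(x)-\theta C_*^2\one_{B_{R+r}}(x).
\]
Now $u_j$ is independent of $(\bar X_{s_j},\bar Z_{s_j})$. By (a), the two negative terms have $\mu$-integral of order $\theta R^d$. By (b), the set $\{\bar X_{s_j}\in B_{R/2},\ |\bar Z_{s_j}|<\theta\ell\}$ has $\mu$-measure of order at most $\theta^dR^d$. Therefore
\begin{equation}\label{eq:gain}
\int(U^j_1-U)(\bar X_{s_j},\bar Z_{s_j})\,d\mu\geq p_j-C_2\theta R^d,
\end{equation}
where $C_2$ depends only on $d$ and $\alpha$.

\emph{Step 4: Loss due to the drift and the noise.} We claim that
\begin{equation}\label{eq:loss}
\Big|\int U(\bar X_{s_{j+1}},\bar Z_{s_{j+1}})\,d\mu-\int U^j_1(\bar X_{s_j},\bar Z_{s_j})\,d\mu\Big|\leq CL\int_{s_j}^{s_{j+1}}m(T'-s)\,ds .
\end{equation}
Condition on the fields $u_0,\dots,u_{N-1}$, and apply It\^o's formula to $U^j_{(s_{j+1}-s)/\tau}(\bar X_s,\bar Z_s)$ on $[s_j,s_{j+1}]$. Since $w\circ\phi_t=w$, the function $U^j_t$ is $U$ composed with the two-point flow of $u_j$. Its time derivative thus cancels the drift $u_j/\tau$. The martingale part has mean zero, and the remaining drift is
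\begin{equation}\label{eq:drift}
-b^n(x)\cdot\nabla_xU^j_t-\delta_zb^n(x)\cdot\nabla_zU^j_t+\frac{\eps^2}2\sum_k\big(\sigma^n_k(x),\delta_z\sigma^n_k(x)\big)^{\otimes2}:\nabla^2_{x,z}U^j_t .
\end{equation}
The vector $\zeta=\phi_t(x+z)-\phi_t(x)$ has length comparable to $|z|$. Its first and second derivatives are bounded, and those taken only in $x$ are $O(|z|)$. Since $|\nabla^iV(\zeta)|\leq C|\zeta|^{-i}$ for $i=1,2$, we get
\begin{align*}
|\nabla_xU^j_t|+|\nabla_x^2U^j_t|&\leq CL\,\one_{B_{2R}}(x),\\
|\nabla_zU^j_t|+|\nabla_x\nabla_zU^j_t|+|z|\,|\nabla^2_zU^j_t|&\leq C|z|^{-1}\one_{B_{2R}}(x)\one_{\{\ell/C_3\leq|z|\leq C_3\}},
\end{align*}
with $C_3$ independent of $\eps$, $N$ and $n$. By \eqref{eq:n}, the last term of \eqref{eq:drift} is at most $C\eps^2(L+\ell^{-\beta})\one_{B_{2R}}(x)\leq CL\one_{B_{2R}}(x)$. By (a) and \eqref{eq:n}, the first and the last term therefore have $\mu$-integral at most $CL\,m(T'-s)$.

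For the second term, let $O$ be the ball with diameter $[x,x+z]$. At both endpoints $x'$ of this diameter, $b^n(x')$ differs from the mean of $b^n$ over $O$ by at most $C\int_O|x'-x''|^{1-d}|\nabla b^n(x'')|\,dx''$, by \cite[Lemma 7.16]{GT01}. In this integral $|x'-x''|\leq|z|$. So for $\ell/C_3\leq|z|\leq C_3$,
\[
\frac{|\delta_zb^n(x)|}{|z|}\leq C\big(\Gamma*|\nabla b^n|(x)+\Gamma*|\nabla b^n|(x+z)\big),\qquad\Gamma(x):=\frac{\one_{\{|x|\leq C_3\}}}{|x|^{d-1}(|x|+\ell)} .
\]
Note that $\|\Gamma\|_{L^1}\leq CL$. By (a), the images of $\one_{B_{2R}}(\bar X_s)\,\mu$ under $\bar X_s$ and under $\bar Y_s$ have densities $f$ with $\|f\|_*\leq C$. Then $\|\Gamma*f\|_*\leq CL$. By \eqref{eq:n}, the second term of \eqref{eq:drift} also has $\mu$-integral at most $CL\,m(T'-s)$. This proves \eqref{eq:loss}.

\emph{Step 5: End of the proof.} By (a), $0\leq\int U(\bar X_s,\bar Z_s)\,d\mu\leq CL$ for all $s$. Summing \eqref{eq:gain} and \eqref{eq:loss} over $j$ gives $\sum_{j<N}p_j\leq NC_2\theta R^d+CL$. By \eqref{eq:reduce}, for every $n$,
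\[
\EE[\rho^n_{T'},\kappa]\leq\frac{2C_1}{R_1-R_0}+C_2(4R_1)^d\theta+\frac{CL}N .
\]
Choose $R_1$ large, then $\theta$ small, and then $N=\lceil C'L\rceil$ with $C'$ large, so that the right-hand side is at most $\delta'/4$. Then $\|g\|_{L^2_t\cH}\leq CL$.

Since $\hat\kappa\geq0$, the quadratic form $[\,\cdot\,,\kappa]$ is non-negative. By Fatou's lemma, some realization of $g$ satisfies $\liminf_n\EE[\rho^n_{T'},\kappa]\leq\delta'/2$, where the expectation is now over $W$ only. For this $g$ the drift $b+g$ satisfies \eqref{eq:H}, and $\rho^n_{T'}\rightharpoonup\rho^{\eps,\rho_0,g}_{T'}$ in $L^2(\Omega\times\R^d)$ by Appendix \ref{app:ex}. Weak lower semicontinuity gives $\EE[\rho^{\eps,\rho_0,g}_{T'},\kappa]\leq\delta'/2$. Finally $g=0$ on $(T',T]$, so Corollary \ref{cor:wait} yields
\[
\EE\|\rho_T^{\eps,\rho_0,g}\|^2_{L^2_x}\leq\frac{\delta'}2+C(d,\alpha)\int_{T-1/L}^Tm(s)\,ds\leq\delta'
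\]
for all small $\eps$.
\end{proof}

\appendix
\section{Proof of Proposition \ref{prop:wp}}\label{app}
\subsection{Uniqueness}
Let $\rho$ be a bounded solution with $\rho_0=0$. Let $h_t=\sum_kh_k(t)\sigma_k$ be a finite sum with bounded deterministic coefficients, and let $\mathcal Z$ be the stochastic exponential of $\sum_k\int h_k\,dW^k$. By It\^o's product rule, $u_t:=\EE(\mathcal Z_t\rho_t)$ is a weak solution of
\begin{equation}\label{eq:par}
\partial_tu+v\cdot\nabla u=\eps^2\Delta u,\qquad u_0=0,\qquad v:=b+\eps h,
\end{equation}
with $\sup_t\|u_t\|_*<\infty$. The variables $\mathcal Z_t$ span a dense subspace of $L^2(\Omega,\mathcal F_t)$. It is therefore enough to show that $u=0$.

Let $\eta_r$ be an even mollifier at scale $r$ and $\kappa_r:=\eta_r*\eta_r$. Mollifying \eqref{eq:par} gives
\begin{equation}\label{eq:moll}
\|\eta_r*u_t\|^2_{L^2_x}+2\eps^2\int_0^t\|\nabla\eta_r*u_s\|_{L^2_x}^2\,ds=\int_0^t[u_s,\cT_{v_s}\kappa_r]\,ds .
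\end{equation}
By \eqref{eq:b} and \eqref{eq:CM}, the last integrand is bounded by $Cm(s)$, uniformly in $r$. Hence $u\in L^2_tH^1_x$.

Fix $s$ with $m(s)<\infty$ and $f:=u_s\in H^1_x$. Write $2f(x)f(x+z)=f(x)^2+f(x+z)^2-|\delta_zf(x)|^2$, and integrate by parts in the terms coming from the first two squares. This gives
\[
[f,\cT_{v_s}\kappa_r]\leq3\lambda_s\|f\|^2_{L^2_x}+\frac12\iint|\delta_zv_s|\,|\delta_zf|^2\,|\nabla\kappa_r(z)|\,dx\,dz .
\]
Truncate the components of $b^1_s$ and $b_s^2$ at height $j$. The derivatives of the remainders tend to zero as $j\to\infty$: in total variation for $b^1_s$, by the coarea formula, and in $L^q_x$ for $b^2_s$. Since $h_s$ is bounded, there are numbers $\theta_j\to0$ such that
\[
\int|\delta_zv_s|\,|\delta_zf|^2\,dx\leq C(1+j)|z|^2\|\nabla f\|^2_{L^2_x}+\theta_j|z| .
\]
The left-hand side is thus $o(|z|)$, and $\limsup_{r\to0}[f,\cT_{v_s}\kappa_r]\leq3\lambda_s\|f\|_{L^2_x}^2$. Letting $r\to0$ in \eqref{eq:moll} we find $\|u_t\|^2_{L^2_x}\leq3\int_0^t\lambda_s\|u_s\|^2_{L^2_x}\,ds$. Hence $u=0$.

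\subsection{Existence}\label{app:ex}
For use in Lemma \ref{lem:control} we work with the drift $b+g$. Here $g$ is deterministic and piecewise constant in time, with values in the divergence-free fields of class $C^\infty_c$. The proposition is the case $g=0$.

Let $\chi_n$ be a sequence of radial mollifiers, and set
\[
b^n_t:=\one_{\{m(t)\leq n\}}\,\chi_n*b_t,\qquad\sigma^n_k:=\chi_n*\sigma_k .
\]
The covariance $Q^n=\chi_n*\chi_n*Q$ is smooth with bounded derivatives, and $Q^n(0)=2q_nI_d$ with $q_n\to1$. By \cite[Chapter 4]{Kun90}, the equation
\[
d\Phi_t=(b^n_t+g_t)(\Phi_t)\,dt+\eps\sum_k\sigma^n_k(\Phi_t)\,dW^k_t
\]
generates a stochastic flow of diffeomorphisms. Its It\^o and Stratonovich forms agree, because $\sum_k(\sigma^n_k\cdot\nabla)\sigma^n_k=\dvg\sum_k\sigma^n_k\otimes\sigma^n_k=0$. Its Jacobian is $\exp\int_0^t\dvg b^n_s(\Phi_s)\,ds$.

Put $\rho^n_t:=\rho_0\circ\Phi_t^{-1}$. By a change of variables and It\^o's formula, $\rho^n$ satisfies \eqref{eq:weak} with $b^n+g$, $\sigma^n_k$ and $q_n\Delta$ in place of $b$, $\sigma_k$ and $\Delta$. Since $|\dvg b^n_t|\leq\lambda_t$, it obeys the first bound in \eqref{eq:apriori}. It is non-negative if $\rho_0$ is, and
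\begin{equation}\label{eq:Nn}
e^{-\Lambda_t}\|\rho^n_t\|^2_{L^2_x}+\int_0^te^{-\Lambda_s}\big\|(\lambda_s-\dvg b^n_s)^{1/2}\rho^n_s\big\|^2_{L^2_x}\,ds=\|\rho_0\|^2_{L^2_x}.
\end{equation}

Along a subsequence, $\rho^n$ converges to a progressively measurable $\bar\rho$, weakly in $L^2$ and weakly-$*$ in $L^\infty$ on $\Omega\times[0,T]\times\R^d$. For a test function $\varphi$ we have $\dvg(b^n\varphi)\to\dvg(b\varphi)$ in $L^1_{t,x}$, and $\chi_n*(\rho^n\nabla\varphi)\rightharpoonup\bar\rho\,\nabla\varphi$ in $L^2$. The map $F\mapsto\sum_k\int_0^t\langle F_s,\sigma_k\rangle\,dW^k_s$ is bounded between the $L^2$ spaces, hence weakly continuous. So for every $t$, $\langle\rho^n_t,\varphi\rangle$ converges weakly in $L^2(\Omega)$ to the right-hand side of \eqref{eq:weak}, with drift $b+g$, evaluated at $\bar\rho$.

This limit is continuous in $t$, linear in $\varphi$, and bounded by $C\|\varphi\|_{L^2_x}$. Letting $\varphi$ range over the rational span of $\mathscr D$, we see that it defines an adapted, weakly continuous process $\rho$. This process equals $\bar\rho$ almost everywhere, so it solves the equation. Moreover
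\begin{equation}\label{eq:weakconv}
\rho^n_t\rightharpoonup\rho_t\quad\text{in }L^2(\Omega\times\R^d),\qquad\text{for every }t\in[0,T].
\end{equation}

The weights $(\lambda-\dvg b^n)^{1/2}$ converge in $L^2_tL^2_{\rm loc}$ to $(\lambda-\dvg b)^{1/2}$. Hence the weighted functions in \eqref{eq:Nn} converge weakly in $L^2(\Omega\times[0,T]\times\R^d)$ to $(\lambda-\dvg b)^{1/2}\rho$. Almost sure norm bounds and non-negativity define closed convex sets, so they pass to weak limits. This proves non-negativity and \eqref{eq:apriori} for rational $t$. Weak continuity and lower semicontinuity extend them to all $t$. Finally, uniqueness gives linearity in $\rho_0$, and shows that \eqref{eq:weakconv} holds along the whole sequence.\qed

\begin{rmk}\label{rmk:uniq}
Suppose in addition that $b\in L^\infty_tL^r_x$ with $d<r<\infty$ and $1/p+1/r\leq1$. Then $\rho^{\eps,\rho_0}$ is the only adapted, weakly continuous solution of \eqref{eq:weak} in $L^\infty_\omega L^\infty_tL^p_x$. Indeed, in this class the function $u$ in \eqref{eq:par} belongs to $L^\infty_tL^p_x$, and Duhamel's formula gives
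\[
\|u_t\|_{L^p_x}\leq C\int_0^t\big((t-s)^{-\frac12-\frac d{2r}}+\lambda_s\big)\|u_s\|_{L^p_x}\,ds ,
\]
so that $u=0$. For $p=2$ this covers $b\in L^\infty_tW^{1,q}_x$ with any $q>d/2$, for every $\alpha\in(0,1)$.
\end{rmk}

\end{document}
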